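# Tight exponents for group testing with axis-parallel boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendsohn and Kozma asked how many points of $\mathbb R^d$ can be handled by $n$ non-adaptive box tests when $t$ points are defective. For disjunct systems we determine the exponent of $n$ for all $d$ and $t$. It equals $1+\lambda$, where $\lambda$ is the least number such that a $(d-1)$-simplex $\Delta$ can be covered by $t$ translates of $-\lambda\Delta$. For both disjunct and separable systems, we determine the order of magnitude for every $t$ in the plane, and for $t=2$ in every dimension. In particular, the answer for a defective pair in the plane is $\Theta(n^{5/3})$. These results settle both open questions of Berendsohn and Kozma.

## 1. Introduction

A *system* consists of a finite set $X\subset\mathbb R^d$ and a family of closed axis-parallel boxes, called *tests*. The *outcome* of $Y\subseteq X$ is the set of tests that meet $Y$. We say that $Y$ *covers* a point $x$ if every test containing $x$ meets $Y$. A system with $|X|>t$ is

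- *$t$-disjunct* if no point is covered by $t$ other points;
- *$t$-separable* if distinct sets of size $t$ have distinct outcomes;
- *$\bar t$-separable* if distinct sets of size at most $t$ have distinct outcomes.

Let $D_t^d(n)$, $S_t^d(n)$ and $\overline S_t^d(n)$ be the corresponding maxima of $|X|$ over systems with at most $n$ tests. Throughout, $d\ge2$ and $t$ are fixed, and implied constants may depend on them.

We use two standard facts, both immediate from the definitions. If $|X|>2t$, then $(t+1)$-separability implies $t$-separability. For $t\ge2$, a system is $\bar t$-separable exactly when it is both $t$-separable and $(t-1)$-disjunct.

### Previous results

To my knowledge, the best previous bounds are those of Berendsohn and Kozma [1]. They showed that $D_1^d(n)$ and $S_1^d(n)$ are $\Theta(n^d)$. For $t\ge2$ they proved the following.

- $D_t^d(n)=\Omega(n^\gamma)$ for $\gamma=1+\lfloor (d-1)/t\rfloor$, for $\gamma=(d+1)/t$, and, when $t\ge d$, for $\gamma=1+1/(t-d+2)$.
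- $D_t^d(n)=O(n^{d-1+1/\min(d,t)})$.
- $S_2^d(n)=O(n^{d-1/3})$, and $S_t^d(n)=O(n^{d-1/2})$ for $t\ge3$.
- $S_3^2(n)=\Omega(n^{3/2})$, and $S_{2s}^2(n)=\Omega(n^{1+1/s})$ for $s\ge3$.

For $t\ge2$, these bounds match only for $D_2^2$ and $S_3^2$. The authors singled out the gap between $n^{3/2}$ and $n^{5/3}$ for $S_2^2(n)$, and asked two questions.

**Q1.** Is $S_{t+1}^2(n)=o(S_t^2(n))$ for all $t\ge2$?

**Q2.** Is $D_t^d(n)=o(S_t^d(n))$ for some $d,t\ge2$?

### New results

For a nonnegative vector $a$, write $\|a\|=\sum_i a_i$. Let $\Delta=\{p\in\mathbb R_{\ge0}^d:\|p\|=1\}$, and let $\mathbf 1=(1,\dots,1)$. A set of vectors *dominates* $\Delta$ if every $p\in\Delta$ satisfies $p\le a$ coordinatewise for some $a$ in the set. Define
$$\alpha(d,t)=\min\Big\{\max_j\|a^j\| \;:\; a^1,\dots,a^t\in\mathbb R^d_{\ge0}\text{ dominate }\Delta\Big\}.$$
The minimum exists by compactness, and $\alpha(d,t)\le d$.

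If $\|a\|\ge1$, the points $p\le a$ of the hyperplane $\sum p_i=1$ form the simplex $a-(\|a\|-1)\Delta$. Hence $\alpha(d,t)-1$ is the least $\lambda\ge 0$ such that $t$ translates of $-\lambda\Delta$ cover $\Delta$. Such coverings have been studied in convex geometry [5].

**Theorem 1 (all $d$ and $t$).** With $\alpha=\alpha(d,t)$,
$$\Omega\big((n/\log^{d-1}n)^{\alpha}\big)\le D_t^d(n)\le O(n^{\alpha}).$$

**Theorem 2 (two defectives).** For $j=1,2$, put
$$\kappa_j=\max_{1\le k\le d-1}\frac{k(d-k)}{d+(j-1)k},$$
where $k$ ranges over integers. In particular, $\kappa_1=\lfloor d^2/4\rfloor/d$. Then
$$D_2^d(n)=\Theta(n^{d-\kappa_1}),\qquad S_2^d(n),\ \overline S_2^d(n)=\Theta(n^{d-\kappa_2}).$$

**Theorem 3 (the plane).** We have $S_2^2(n)=\Theta(n^{5/3})$, and $D_t^2(n)=\Theta(n^{1+1/t})$ for all $t$. For $t\ge3$,
$$S_t^2(n)=\Theta\big(n^{1+1/\lceil t/2\rceil}\big),\qquad \overline S_t^2(n)=\Theta\big(n^{1+1/(t-1)}\big).$$

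So the answer to Q1 is no: the relation holds exactly for even $t$. The answer to Q2 is yes, for $d=2$ and every $t\ge2$, and for $t=2$ and every $d$.

**Theorem 4 (separability in general).** Let $C_d=(16d)^d+2$. For all $t$,
$$n^{\alpha(d,\lceil t/2\rceil+C_d)}/(\log n)^{O(1)}\le S_t^d(n)\le O\big(n^{\alpha(d,\lceil t/2\rceil)}\big).$$
For $t>2C_d$,
$$n^{\alpha(d,t-1)}/(\log n)^{O(1)}\le \overline S_t^d(n)\le O\big(n^{\alpha(d,t-1)}\big).$$

The table compares some exponents.

| Quantity | Range in [1] | True exponent |
|---|---|---|
| $S_2^2$ | $[3/2,\,5/3]$ | $5/3$ |
| $S_4^2$ | $[4/3,\,3/2]$ | $3/2$ |
| $S_5^2$ and $D_3^2$ | $[4/3,\,3/2]$ | $4/3$ |
| $D_2^3$ | $[2,\,5/2]$ | $7/3$ |
| $S_2^3$ | $[2,\,8/3]$ | $5/2$ |
| $D_3^3$ | $[3/2,\,7/3]$ | $2$ |
| $D_2^4$ | $[5/2,\,7/2]$ | $3$ |
| $S_2^4$ | $[5/2,\,11/3]$ | $10/3$ |

For fixed $d$ and growing $t$, all exponents in Theorems 1 and 4 are $1+\Theta_d(t^{-1/(d-1)})$, by Proposition 5 below. The previous lower exponents were $1+O_d(1/t)$, and the previous upper exponents exceeded $d-1$.

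For $d,t\ge3$, two gaps remain: the logarithmic factor in Theorem 1, and the shift $C_d$ in Theorem 4. I also do not have a closed formula for $\alpha(d,t)$ in general.

## 2. The constant $\alpha(d,t)$

**Proposition 5.**

(a) $\alpha(d,t)\ge1+t^{-1/(d-1)}$.

(b) If $k\ge1$ is an integer and $t\ge\binom{k+d-2}{d-1}$, then $\alpha(d,t)\le1+(d-1)/k$.

(c) $\alpha(2,t)=1+1/t$ and $\alpha(3,3)=2$.

(d) $\alpha(d,2)\le d-\kappa_1$.

Theorems 1 and 2 imply that equality holds in (d).

*Proof.* (a) Comparing $(d-1)$-dimensional volumes gives $t(\alpha(d,t)-1)^{d-1}\ge1$.

(b) For $p\in\Delta$, put $\sigma_i=\max(\lceil kp_i\rceil-1,0)$. Then $\|\sigma\|\le k-1$ and $kp\le\sigma+\mathbf 1$. So the vectors $(\sigma+\mathbf 1)/k$ with $\sigma\in\mathbb Z_{\ge0}^d$ and $\|\sigma\|=k-1$ dominate $\Delta$. There are $\binom{k+d-2}{d-1}$ of them.

(c) Parts (a) and (b) give everything except $\alpha(3,3)\ge2$. Suppose three vectors of norm less than $2$ dominate the triangle. None dominates two vertices, so each dominates exactly one. If, say, $a_1\ge1$, then $a_2+a_3<1$. Thus $a$ dominates fractions $a_2$ and $a_3$ of two edges, and no point of the third. Together the three vectors dominate less than the whole perimeter, a contradiction.

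(d) Let $k=\lfloor d/2\rfloor$ and $\theta=(d-k)/d$. Take
$$a=(1,\dots,1,\theta,\dots,\theta),\qquad b=(1-\theta,\dots,1-\theta,1,\dots,1),$$
where the first group has $k$ entries. Both vectors have norm $d-\kappa_1$. If $p\in\Delta$ and $p\not\le a$, then one of the last $d-k$ entries of $p$ exceeds $\theta$, and so $p\le b$. ∎

## 3. A partition theorem and the upper bounds

An interval $J$ *crosses* an interval $I$ if $J$ meets $I$ but does not contain it. Single points count as intervals. We write a box as $R=R_1\times\dots\times R_d$.

**Lemma 6.** Given $f$ closed intervals and a real number $r\ge1$, the line can be partitioned into at most $5r$ intervals, each crossed by at most $f/r$ of the given ones.

*Proof.* Sort the $2f$ endpoints with multiplicity and mark every $h$-th one, where $h=\lfloor f/r\rfloor+1$. There are at most $2r$ marks. Partition the line into the marked points and the complementary open intervals. A point is never crossed. An interval crossing an open part has an endpoint in that part, and each open part contains at most $h-1$ endpoints. ∎

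The next theorem is the main tool. Its construction is in the spirit of multilevel segment trees and of the partition of Overmars and Yap [8].

**Theorem 7.** For any $n$ boxes in $\mathbb R^d$, there are partitions $\Pi_1,\dots,\Pi_t$ of $\mathbb R^d$, each with $O(n^{\alpha(d,t)})$ cells, with the following property. Whenever a point $p$ lies in one of the boxes $R$, there is a $j$ such that the cell $\Pi_j(p)$ containing $p$ is contained in $R$.

*Proof.* Let $a^1,\dots,a^t$ attain $\alpha(d,t)$, and put $E_i=\{0,a_i^1,\dots,a_i^t\}$.

For each subfamily $F$ of the boxes, each $i$, and each positive $\theta\in E_i$, apply Lemma 6 to the intervals $R_i$, $R\in F$, with $r=2n^\theta$. Fix the resulting partition $\mathcal I(F,i,\theta)$.

Let $p\in\mathbb R^d$. For each sequence $e=(e_1,\dots,e_i)\in E_1\times\dots\times E_i$ with $1\le i\le d$, we define an interval $I_e(p)\ni p_i$ and a family of boxes $F_e(p)$. For the empty sequence, let $F_\emptyset(p)$ consist of all the boxes. Write $e^-$ for $e$ without its last entry.

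- If $e_i=0$, put $I_e(p)=\mathbb R$ and $F_e(p)=F_{e^-}(p)$.
- If $e_i>0$, let $I_e(p)$ be the part of $\mathcal I(F_{e^-}(p),i,e_i)$ containing $p_i$. Let $F_e(p)$ consist of those $R\in F_{e^-}(p)$ for which $R_i$ crosses $I_e(p)$.

If $e$ has a positive entry, then $|F_e(p)|\le\frac12n^{1-\|e\|}$. Consequently,
$$F_e(p)\ne\emptyset\quad\Longrightarrow\quad\|e\|<1.\tag{1}$$

*The partitions.* Call a nonempty sequence $e$ *$j$-admissible* if $e_l\le a_l^j$ for all its entries. Two points $p,p'$ lie in the same cell of $\Pi_j$ if $I_e(p)=I_e(p')$ for every $j$-admissible $e$.

To count the cells, reveal these intervals in order of the length of $e$. The intervals for lengths less than $i$ determine $F_{e^-}(p)$ for every $j$-admissible $e$ of length $i$. The intervals for length $i$ are then determined by the position of $p_i$ in at most $(t+1)^d$ known partitions of the line, each into at most $10n^{a_i^j}$ intervals.

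The common refinement of partitions of a line into intervals has at most as many parts as all of them together. So there are at most $10(t+1)^dn^{a_i^j}$ possibilities at step $i$. Hence $\Pi_j$ has $O(n^{\|a^j\|})$ cells.

*The containment property.* Let $p\in R$. For $i=1,\dots,d$ in turn, choose the largest $e_i\in E_i$ such that $R\in F_{(e_1,\dots,e_i)}(p)$. The value $0$ is always available.

By (1), $\|e\|<1$. The point $e+\frac{1-\|e\|}{d}\mathbf 1$ lies in $\Delta$, so there is a $j$ with $a_i^j>e_i$ for every $i$.

Fix $i$ and consider the $j$-admissible sequence $f=(e_1,\dots,e_{i-1},a_i^j)$. We have $R\in F_{f^-}(p)$, and the maximality of $e_i$ gives $R\notin F_f(p)$. So $R_i$ does not cross $I_f(p)$. Both intervals contain $p_i$, and therefore $I_f(p)\subseteq R_i$.

Every $p'\in\Pi_j(p)$ satisfies $p_i'\in I_f(p')=I_f(p)\subseteq R_i$. Since $i$ was arbitrary, $\Pi_j(p)\subseteq R$. ∎

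**Upper bound in Theorem 1.** Apply Theorem 7 to a $t$-disjunct system. Suppose that $x\in X$ shares its cell in each $\Pi_j$ with another point $x^j\in X$. Then $\{x^1,\dots,x^t\}$ covers $x$, which is impossible. So each point of $X$ is the only point of $X$ in some cell, and
$$|X|\le\sum_j|\Pi_j|=O(n^{\alpha(d,t)}).\qquad∎$$

**Upper bounds in Theorem 4.** The second bound follows from $\overline S_t^d(n)\le D_{t-1}^d(n)$, and holds for all $t\ge2$.

For the first bound we combine covers of two points, as in the comparison of separable and disjunct matrices by Chen and Hwang [2]. Take a $t$-separable system, and apply Theorem 7 with $s=\lceil t/2\rceil$ partitions. Suppose that $|X|>\sum_j|\Pi_j|$.

Repeatedly delete a point that is the only remaining point in some cell. Each cell causes at most one deletion, so some points survive. Every survivor shares each of its $s$ cells with another survivor.

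Choose survivors $y\ne z$ in one cell of $\Pi_1$. For $2\le j\le s$, choose survivors $y^j\in\Pi_j(y)\setminus\{y\}$ and $z^j\in\Pi_j(z)\setminus\{z\}$. Since $2s-2\le t-1$, there is a set $W\subseteq X\setminus\{y,z\}$ of size $t-1$ containing all the $y^j$ and $z^j$ other than $y$ and $z$.

Then $W\cup\{z\}$ covers $y$, and $W\cup\{y\}$ covers $z$. These two $t$-sets therefore have the same outcome, a contradiction. ∎

## 4. Prefix tests and the lower bound in Theorem 1

Let $q$ be prime, and let $V=(\mathbb F_q^N)^d$ be the set of $d$-tuples of strings of $N$ digits. Reading each string as an integer in base $q$ embeds $V$ in $\mathbb R^d$.

A *shape* is a vector $\sigma\in\mathbb Z_{\ge0}^d$ with $\|\sigma\|=N$. A *prefix test* of shape $\sigma$ prescribes the first $\sigma_i$ digits of the $i$-th string, for each $i$. It is the intersection of $V$ with a box. Our constructions use all the prefix tests, of which there are at most $(N+1)^{d-1}q^N$.

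Let $u_i(x,y)$ be the length of the longest common prefix of the strings $x_i$ and $y_i$. The points $x,y$ share a test of shape $\sigma$ exactly when $\sigma\le u(x,y)$. Thus
$$Z\text{ covers }x\iff\text{every shape }\sigma\text{ satisfies }\sigma\le u(x,z)\text{ for some }z\in Z.\tag{2}$$

For each $p\in\Delta$, round the entries of $Np$ up or down to obtain a shape $\sigma(p)$ with $\|\sigma(p)-Np\|_\infty\le1$. Put $\hat u(x,y)=(u(x,y)+\mathbf 1)/N$. Then
$$\sigma(p)\le u(x,y)\quad\Longrightarrow\quad p\le\hat u(x,y).\tag{3}$$

We now use the polynomial construction behind Faure's low-discrepancy point sets [3] and the codes of Rosenbloom and Tsfasman [9]. It plays the role that Reed–Solomon codes play in the work of Kautz and Singleton [6].

Fix a prime $q\ge d$ and distinct $\xi_1,\dots,\xi_d\in\mathbb F_q$. Let $N$ be large, and put $\alpha=\alpha(d,t)$ and $M=\lfloor\alpha N\rfloor-d$. To each polynomial $f\in\mathbb F_q[T]$ of degree less than $M$, assign the point whose $i$-th string lists the coefficients of $T^0,\dots,T^{N-1}$ in $f(\xi_i+T)$.

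Suppose distinct polynomials $f,g$ give points $x,y$. Then $\prod_i(T-\xi_i)^{u_i(x,y)}$ divides $f-g$, so $\|u(x,y)\|<M$. Since $M\le dN$, we obtain $q^M$ distinct points. Moreover, $\|\hat u(x,y)\|<\alpha$ for any two of them.

If $t$ other points covered a point $x$, then (2) and (3) would give $t$ vectors of norm less than $\alpha$ that dominate $\Delta$. This contradicts the definition of $\alpha$, so the system is $t$-disjunct.

Take the largest $N$ with $(N+1)^{d-1}q^N\le n$. Then $q^N=\Omega(n/\log^{d-1}n)$ and $q^M=\Omega(q^{\alpha N})$. This completes the proof of Theorem 1. ∎

## 5. Two defectives: proof of Theorem 2

### Upper bounds

The bound on $D_2^d$ follows from Theorem 1 and Proposition 5(d). Since $\overline S_2^d\le S_2^d$, it remains to bound $S_2^d$. We extend the planar argument of [1].

Write $\kappa=\kappa_2$, let $k$ attain the maximum that defines it, and put $\theta=(d-k)/(d+k)$. Then
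$$k\theta=\kappa,\qquad(d-k)(1-\theta)=2\kappa.$$

Take a 2-separable system. On each axis, the endpoints of the boxes split the line into at most $m=4n+1$ points and open intervals. Replace each coordinate by the index of its piece. This preserves all incidences. Distinct points stay distinct, because no two points lie in exactly the same tests. So we may work in the grid $[m]^d$.

Partition each of the first $k$ axes into $O(n^{1-\theta})$ intervals, each containing $O(n^\theta)$ grid values and crossed by at most $n^\theta$ boxes. This is possible by Lemma 6 followed by subdivision. The products of these intervals partition $[m]^k$ into sets $P$ of size $O(n^\kappa)$.

For each $P$, let $F_P$ consist of the $O(n^\theta)$ boxes that cross one of its $k$ intervals. Partition each of the other $d-k$ axes into $O(n^\theta)$ intervals, each containing $O(n^{1-\theta})$ grid values and crossed by no member of $F_P$. The products $Q$ of these intervals have size $O(n^{2\kappa})$. The total number of cells $P\times Q$ is
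$$O\big(n^{k(1-\theta)+(d-k)\theta}\big)=O(n^{d-3\kappa}).$$

A box in $F_P$ meets $P\times Q$ in a set of the form $P'\times Q$. Any other box meets it in a set of the form $P\times Q'$. Hence, for $v,v'\in P$ and $w,w'\in Q$, the pairs $\{(v,w),(v',w')\}$ and $\{(v,w'),(v',w)\}$ meet the same boxes.

It follows that $X\cap(P\times Q)$, viewed as a bipartite graph between $P$ and $Q$, has no 4-cycle. The Kővári–Sós–Turán count [7] bounds its number of edges:
$$\sum_{w\in Q}\deg w\le\sum_{w\in Q}\left(1+\binom{\deg w}2\right)\le|Q|+\binom{|P|}2=O(n^{2\kappa}).$$
Summing over the cells gives $|X|=O(n^{d-\kappa})$.

### Lower bounds

Let $j\in\{1,2\}$. Fix $N$ such that $K=\kappa_jN$ is an integer divisible by $d!$. Since $\kappa_j\le d/4$, we have $2K\le dN$.

We use the prefix tests on $V=\mathbb F_q^{dN}$, now with $N$ fixed and $q$ large. For large $n$, Bertrand's postulate gives an odd prime $q>dN$ such that there are at most $n$ tests and $q^N=\Omega(n)$. It therefore suffices to find $\Omega(q^{dN-K})$ suitable points.

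Write $\operatorname{wt}(v)$ for the number of nonzero digits of $v\in V$.

**Lemma 8.** Suppose that $\{y,y'\}$ covers $x$, that $y'\ne x$, and that $\operatorname{wt}(x-y)>K$. Then $\operatorname{wt}(x-y')\le jK$.

*Proof.* The sets $A=\{i:y_i\ne x_i\}$ and $B=\{i:y_i'\ne x_i\}$ are nonempty subsets of $[d]$. They are disjoint, by (2) applied to the shapes with one nonzero entry. Put $k=|A|$, so that $1\le k\le d-1$ and $|B|\le d-k$.

Choose $i\in A$ minimizing $g=u_i(x,y)$, and $l\in B$ minimizing $h=u_l(x,y')$. We have $K<\operatorname{wt}(x-y)\le k(N-g)$. Since $k$ divides $K$, this gives $N-g-1\ge K/k$.

Consider the shape with $\sigma_i=g+1$ and $\sigma_l=N-g-1$. It is not dominated by $u(x,y)$, so it is dominated by $u(x,y')$. Thus $h\ge K/k$, and
$$\operatorname{wt}(x-y')\le(d-k)(N-K/k)\le jK.$$
The last inequality is equivalent to $K/N\ge k(d-k)/(d+(j-1)k)$, which holds by the definition of $\kappa_j$. ∎

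Let $\Lambda:V\to\mathbb F_q^{jK}$ be given by a Vandermonde matrix with $dN$ distinct nodes. Any $jK$ of its columns are independent. So $\Lambda$ is onto, and
$$0<\operatorname{wt}(v)\le jK\quad\Longrightarrow\quad\Lambda v\ne0.\tag{4}$$

**Disjunctness ($j=1$).** Take $X=\ker\Lambda$, which has $q^{dN-K}$ points. By (4), any two of them differ in more than $K$ digits. By Lemma 8, no point is covered by two others.

**Separability ($j=2$).** We use a Sidon set, a standard tool for union-free families (compare [4]). Identify $\mathbb F_q^{2K}$ with $\mathbb F_{q^K}^2$, and let
$$\Gamma=\{(z,z^2):z\in\mathbb F_{q^K}\}.$$
As $q$ is odd, the sum of two elements of $\Gamma$ determines them up to order. Equivalently, each nonzero vector is a difference of two elements of $\Gamma$ in at most one way.

Put $X_0=\Lambda^{-1}(\Gamma)$, so that $|X_0|=q^{dN-K}$. Form a graph on $X_0$ by joining two points if they differ in at most $K$ digits.

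There are at most $\binom{dN}Kq^K$ nonzero vectors $v$ of weight at most $K$, and each has $\Lambda v\ne0$. For such a $v$, the condition $x,x+v\in X_0$ determines $\Lambda x$, so it holds for at most $q^{dN-2K}$ points $x$. The graph therefore has average degree at most $\binom{dN}K$, which is a constant. By Turán's theorem, it has an independent set $X$ of size $\Omega(q^{dN-K})$.

Suppose that distinct pairs $\{x,x'\}$ and $\{y,y'\}$ in $X$ have the same outcome. The tests that prescribe one whole string give $\{x_i,x_i'\}=\{y_i,y_i'\}$ for every $i$. Hence $x+x'=y+y'$, and in particular the two pairs are disjoint.

By independence, both $x-y$ and $x-y'$ have weight greater than $K$. Since $\{y,y'\}$ covers $x$, two applications of Lemma 8 show that both weights are at most $2K$. By (4), $\Lambda x\notin\{\Lambda y,\Lambda y'\}$. But $\Lambda x+\Lambda x'=\Lambda y+\Lambda y'$, with all four terms in $\Gamma$. This is a contradiction.

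So $X$ is 2-separable. It is also 1-disjunct, because distinct points differ in some string. Hence it is $\bar2$-separable, and Theorem 2 is proved. ∎

## 6. The plane: proof of Theorem 3

For $d=2$ we have $\kappa_2=1/3$, so Theorem 2 gives $S_2^2(n)=\Theta(n^{5/3})$. The other upper bounds follow from Section 3 and $\alpha(2,t)=1+1/t$.

For the lower bounds we use the following result.

**Grid systems** (Berendsohn and Kozma [1, Section 2]). *For $r\ge2$, the grid $[q]^r$ with its $rq^{r-1}$ axis-parallel lines is isomorphic to a system of points and rectangles in the plane. It is $(r-1)$-disjunct. It is 3-separable if $r=3$, and $(2r-2)$-separable if $r\ge4$.*

Taking $r=t+1$ gives the lower bound for $D_t^2$. Taking $r=t$ gives the lower bound for $\overline S_t^2$ when $t\ge3$. Taking $r=\lceil t/2\rceil+1$ gives the lower bound for $S_t^2$ when $t=3$ or $t\ge5$. The case $t=4$ needs a new construction, because the grid $[q]^3$ is not 4-separable.

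**Proposition 9.** $S_4^2(n)=\Omega(n^{3/2})$.

*Proof.* Let $q$ be prime. Use the prefix tests with $d=N=2$ on
$$X=\{((a,v),(b,w))\in(\mathbb F_q^2)^2:\ v+w=ab\}.$$
There are $q^3$ points and $3q^2$ tests. The tests are *columns* (fixing $a,v$), *rows* (fixing $b,w$) and *blocks* (fixing $a,b$). Two points of $X$ in the same block lie in different columns and in different rows. The blocks with a given $a$ form a *vertical strip*, and those with a given $b$ form a *horizontal strip*.

Suppose distinct 4-sets $Y,Z$ have the same outcome. Call a block *positive* if it meets $Y$, or equivalently $Z$. Call it *bad* if it meets $Y\triangle Z$.

A point of $Y\setminus Z$ shares its column with a point of $Z$, which must lie in another block. The same holds for rows, and with $Y$ and $Z$ exchanged. Therefore:

(∗) Each of the two strips through a bad block contains another positive block.

So there are three or four positive blocks.

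*Three positive blocks.* By (∗), they form an L, and only its corner is bad. The corner therefore contains some $y\in Y\setminus Z$ and some $z\in Z\setminus Y$. The columns of $y$ and $z$ are distinct, and each contains a point of $Y\cap Z$ in the other positive block of the vertical strip. Their rows give two more points of $Y\cap Z$ in the third block. Thus $|Y|\ge5$, a contradiction.

*Four positive blocks.* Each contains exactly one point of $Y$ and one point of $Z$. If a strip has exactly two positive blocks and one is bad, then so is the other. Indeed, the other block must contain points of $Y\cup Z$ in two different columns or rows.

Suppose a strip through a bad block has at least three positive blocks. By (∗), it has exactly three, and the fourth lies in the other strip through that bad block. The fourth block is then bad. But it is the only positive block in one of its own strips, contradicting (∗).

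So every strip through a bad block contains exactly two positive blocks, both bad. Hence the positive blocks form a product $\{a,a'\}\times\{b,b'\}$ with $a\ne a'$ and $b\ne b'$, and all four are bad.

Consider, in cyclic order, the $Y$-point in block $(a,b)$, the $Z$-point in $(a,b')$, the $Y$-point in $(a',b')$, and the $Z$-point in $(a',b)$. Consecutive points alternately share a column and a row. The alternating sum of their defining equations is
$$0=ab-ab'+a'b'-a'b=(a-a')(b-b'),$$
a contradiction. So the system is 4-separable, and Bertrand's postulate gives the bound for all large $n$. ∎

## 7. The lower bounds in Theorem 4

**Proposition 10.** Fix $s\ge1$ and put $C=(16d)^d+1$. For large $n$, there is a system with at most $n$ boxes and at least $n^{\alpha(d,s)}/(\log n)^{O(1)}$ points that is $s$-disjunct, and is $t$-separable for every $t<2(s-C)$.

Since $C_d=C+1$, taking $s=\lceil t/2\rceil+C_d$ gives the first lower bound in Theorem 4. When $t>2C_d$, taking $s=t-1$ gives the second.

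*Proof.* Put $\alpha=\alpha(d,s)$ and $\delta=\alpha-1$. By Proposition 5(a), $\delta>0$. Use the prefix tests with $q=2$ and the largest $N$ such that $(N+1)^{d-1}2^N\le n$. We may assume that $N\ge1/\delta$. Set
$$M=\lfloor\alpha N\rfloor-d,\qquad m=\lfloor2^M/(N+1)^{2d}\rfloor.$$

Sample $m$ independent uniform points of $V$. Write $\wedge$ for the coordinatewise minimum. We remove two kinds of configuration.

(i) Pairs of samples $x,y$ with $\|u(x,y)\|\ge M$.

(ii) Quadruples of different samples $x^1,\dots,x^4$ for which there are shapes $\sigma^l\le u(x^l,x^{l+1})$, with indices modulo 4, such that
$$\|\sigma^1\wedge\sigma^2\wedge\sigma^3\wedge\sigma^4\|\le4N-3M.$$

A given pair satisfies (i) with probability at most $(N+1)^d2^{-M}$.

For (ii), fix the quadruple and the four shapes. In coordinate $i$, discard the condition with the smallest $\sigma_i^l$. The other three conditions lie along a path, so they are independent. The probability that all conditions hold is therefore at most
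$$2^{-4N+\|\sigma^1\wedge\dots\wedge\sigma^4\|}\le2^{-3M}.$$

The expected number of configurations of the two kinds is thus at most
$$m^2(N+1)^d2^{-M}+m^4(N+1)^{4d}2^{-3M}\le m/2.$$
Choose a sample with at most $m/2$ configurations, and delete one point from each. The remaining points are distinct, since equal points satisfy (i). They form a set $X$ with $|X|\ge m/2\ge n^\alpha/(\log n)^{O(1)}$.

Any two points of $X$ satisfy $\|\hat u(x,y)\|<\alpha$. So $X$ is $s$-disjunct, exactly as in Section 4.

Call two distinct points *neighbours* if they share a test.

**Claim.** Let $x,x'\in X$ be distinct, and suppose that $Z\subseteq X\setminus\{x\}$ covers $x$. Then at least $s-C$ points of $Z\setminus\{x'\}$ are neighbours of $x$ but not of $x'$.

Let $Z_1$ be the set of these points, and let $Z_0$ be the set of common neighbours of $x$ and $x'$ in $Z$. If $Z_0\ne\emptyset$, fix $w\in Z_0$ and a shape $\tau\le u(x,w)$. If $Z_0=\emptyset$, omit $w$ and the second case below.

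By (2), each $p\in\Delta$ satisfies $\sigma(p)\le u(x,z)$ for some $z\in Z$. There are two cases.

*Case 1: $z\in Z_1\cup\{x',w\}$.* By (3), $p\le\hat u(x,z)$. All such $p$ are thus dominated by at most $|Z_1|+2$ vectors of norm less than $\alpha$.

*Case 2: $z\in Z_0\setminus\{w\}$.* Then $x,w,x',z$ is a 4-cycle of neighbours. Since $X$ contains no configuration (ii),
$$\|\sigma(p)\wedge\tau\|>4N-3M\ge(1-3\delta)N.$$
Both shapes have norm $N$, so $\|\sigma(p)-\tau\|_\infty\le3\delta N$. Hence $\|p-\tau/N\|_\infty\le4\delta$.

All such $p$ therefore lie in one cube of side $8\delta$. Split it into $(16d)^d$ cubes of side $\delta/(2d)$. If a small cube meets $\Delta$, its top corner dominates the whole small cube and has norm at most $1+\delta/2<\alpha$.

Altogether, $\Delta$ is dominated by at most $|Z_1|+C+1$ vectors of norm less than $\alpha(d,s)$. This requires at least $s+1$ vectors, which proves the claim.

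Now suppose that distinct $t$-sets $Y,Z\subseteq X$ have the same outcome.

If $Y\setminus Z$ contains two points $x,x'$, then $Z$ covers both. Applying the claim to $(x,x')$ and to $(x',x)$ gives two disjoint subsets of $Z$, each of size at least $s-C$.

Otherwise $Y=W\cup\{x\}$ and $Z=W\cup\{x'\}$, where $W=Y\cap Z$. Then $Z$ covers $x$ and $Y$ covers $x'$. The claim gives two disjoint subsets of $W$, each of size at least $s-C$.

In both cases $t\ge2(s-C)$. This proves Proposition 10 and completes the proof of Theorem 4. ∎
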